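\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\noindent{\em Proof.}}{\hfill$\triangle$\par\medskip}

\newcommand{\emb}{\operatorname{emb}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tot}[1]{\langle #1\rangle}

\title{Counting antidirected trees in dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in a digraph with $n$ vertices and $dn$ arcs, where $d\ge k-1$, each antidirected tree with $k$ arcs has at least $nd(d-1)\cdots(d-k+1)$ labelled copies. Unless the tree is a star, equality holds only for disjoint unions of complete digraphs. This strengthens the recently proved conjecture of Addario-Berry et al., which provides one copy when $d>k-1$. For graphs, it settles a conjecture of Wilson.

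We also obtain the same bound for all oriented trees in Eulerian digraphs. Both bounds come from one inequality that holds for every oriented tree and every digraph.
\end{abstract}

\section{Introduction}

The Erd\H os--S\'os conjecture~\cite{Erdos64}, which dates from the 1960s, asserts that average degree greater than $k-1$ forces every tree with $k$ edges. It was proved in 2026 by the AI model GPT-6 Astra, with a short argument that averages over all orderings of the vertices of the host graph. Accounts of this proof are given in~\cite{Fred,RS,Wood}.

In a digraph, density alone can force only {\it antidirected} trees, in which every vertex is a source or a sink, since a complete bipartite graph oriented from one side to the other contains no other trees. In 2013, Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} conjectured that more than $(k-1)n$ arcs on $n$ vertices force all antidirected trees with $k$ arcs. Stein and Trujillo-Negrete~\cite{STN} proved this for hosts that avoid three orientations of $K_{2,\lceil k/12\rceil}$, and for all hosts if the tree is a caterpillar.

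The new method has since settled the whole conjecture. This was done independently by Santos, Stein and Williams~\cite{SSW} and by Riordan and Scott~\cite{RS}. Frederickson~\cite{Fred} gives a further proof and reports one by GPT-6 Astra. Mubayi and Verstra\"ete~\cite{MVdi} presented a companion result, also found by GPT-6 Astra, for {\it Eulerian} digraphs, in which each vertex has equal in- and out-degree. Together, these results read as follows.

\begin{theorem}[\cite{MVdi,RS,SSW}]\label{thm:known}
Let $T$ be an oriented tree with $k$ arcs, and let $D$ be a digraph with $n$ vertices and more than $(k-1)n$ arcs. If $T$ is antidirected or $D$ is Eulerian, then $D$ contains $T$.
\end{theorem}

Riordan and Scott~\cite{RS} also determined, in both cases, the hosts with exactly $(k-1)n$ arcs that do not contain $T$.

We ask how many copies of $T$ there must be. Write $\emb(T,D)$ for the number of embeddings, or labelled copies, of $T$ in $D$, and set $(d)_k:=d(d-1)\cdots(d-k+1)$. An $n$-vertex disjoint union of complete digraphs of order $d+1$ has $dn$ arcs, and it admits exactly $n(d)_k$ embeddings of each oriented tree with $k$ arcs.

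For graphs, Mubayi and Verstra\"ete~\cite{MVcount} proved that average degree $d$ and minimum degree greater than $k$ give at least $(1-O_k(d^{-2}))\,n(d)_k$ labelled copies of each $k$-edge tree. They conjectured that the error term can be removed for large $d$. Wilson~\cite{Wilson} confirmed this for $d\ge d_0(k)$, where $d_0(k)=O(k^4)$, and found the cases of equality. He proposed the following counting form of the Erd\H os--S\'os conjecture, and noted that it was open even for paths with at least four edges.\footnote{Conjecture~1 of~\cite{Wilson} is printed with homomorphisms in place of injective homomorphisms. The discussion around it concerns labelled copies, and we state this stronger form.}

\begin{conjecture}[Wilson~\cite{Wilson}]\label{conj:wilson}
A graph with $n$ vertices and average degree $d\ge k-1$ has at least $n(d)_k$ labelled copies of each tree with $k$ edges.
\end{conjecture}

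Our main result establishes this bound in the full generality of Theorem~\ref{thm:known}. Throughout the paper, $k$ is a positive integer, and a {\it star} is any orientation of $K_{1,k}$.

\begin{theorem}\label{thm:main}
Let $T$ be an oriented tree with $k$ arcs, and let $D$ be a digraph with $n$ vertices and $dn$ arcs, where $d\ge k-1$ is real. If $T$ is antidirected or $D$ is Eulerian, then
\[\emb(T,D)\ \ge\ n\,d(d-1)\cdots(d-k+1).\]
If in addition $T$ is not a star, then equality holds if and only if $D$ is a disjoint union of complete digraphs of order $d+1$.
\end{theorem}

The bound is positive for $d>k-1$, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:known}, and with it the main theorem of~\cite{STN}. For $d=k-1$, it gives the characterisation of Riordan and Scott for trees that are not stars. It also proves Conjecture~\ref{conj:wilson}: give the tree an antidirected orientation, and turn each edge of the host into two opposite arcs. Stars have to be excluded from the last assertion, as every digraph with all out-degrees equal to $d$ attains the bound for the star whose centre is a source.

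The two alternative hypotheses of Theorem~\ref{thm:main} are the two ways in which a single error term can vanish. Call a vertex of $T$ {\it mixed} if it is neither a source nor a sink, and let $\mix(T)$ be the number of mixed vertices. Define the {\it imbalance} of $D$ as
\[\iota(D):=\frac12\sum_{x\in V(D)}|\deg^+(x)-\deg^-(x)|.\]

\begin{theorem}\label{thm:general}
Let $T$ be an oriented tree with $k$ arcs, and let $D$ be a digraph with $n$ vertices and at least $qn+r+\mix(T)\,\iota(D)$ arcs, where $q\ge0$ and $0\le r<n$ are integers. Then
\[\emb(T,D)\ \ge\ (n-r)\,(q)_k+r\,(q+1)_k.\]
\end{theorem}

This bound is attained by disjoint unions of complete digraphs of orders $q+1$ and $q+2$. For the directed path with $k\ge2$ arcs, the coefficient $\mix(T)=k-1$ cannot be lowered either. Indeed, take $k$ disjoint sets of a large size $p$, and add all arcs from each set to the next. This digraph has $kp$ vertices, $(k-1)p^2$ arcs and imbalance $p^2$, and it does not contain the path.

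Our proof also gives a bound that distinguishes the two classes of an antidirected tree. Let $a(D)$ be the number of arcs of $D$, and let $D^+$ and $D^-$ be the sets of vertices of positive out-degree and of positive in-degree, respectively.

\begin{proposition}\label{prop:classes}
For every antidirected tree $T$ with $k$ arcs and every digraph $D$,
\[\emb(T,D)\ \ge\ k!\,\Big(a(D)-(|T^-|-1)|D^+|-(|T^+|-1)|D^-|\Big).\]
\end{proposition}

Stein and Trujillo-Negrete~\cite[Lemma~4.3]{STN} showed that an antidirected caterpillar embeds whenever the right-hand side is positive.

Our proofs are self-contained, but they build on ideas from the proofs of Theorem~\ref{thm:known}. Three devices come from the argument of GPT-6 Astra: averaging over orderings, viewing an arc from either of its ends, and moving a shortest initial segment that contains a subtree. Like Frederickson~\cite{Fred}, we use induction on trees with a distinguished arc. Lemma~\ref{lem:setfunction} is a real-valued relative of a lemma on increasing set systems from~\cite{MVdi}, and its proof uses the transposition with which Riordan and Scott~\cite{RS} reproved that lemma. What we add is an induction that controls the distribution of the number of copies, and loses nothing at any step.

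Section~\ref{sec:overview} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:general} and a lemma on the case of equality, and outlines the remaining proofs. Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:profiles}, we derive Theorem~\ref{thm:general} and Proposition~\ref{prop:classes} from two recursive inequalities, which are proved in Sections~\ref{sec:inner} and~\ref{sec:leaf}. Section~\ref{sec:equality} treats the case of equality.

\section{Overview}\label{sec:overview}

\subsection{The proof of Theorem~\ref{thm:main}}

Besides Theorem~\ref{thm:general}, we need one lemma.

\begin{lemma}\label{lem:equality}
Let $T$ be an oriented tree with $k$ arcs that is not a star, and let $D$ be a digraph with $n$ vertices and $dn$ arcs, where $d\ge k-1$ is an integer. Suppose that $T$ is antidirected or $D$ is Eulerian. If $\emb(T,D)=n(d)_k$, then $D$ is a disjoint union of complete digraphs of order $d+1$.
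\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\mix(T)\iota(D)=0$, so Theorem~\ref{thm:general} applies with $q=\lfloor d\rfloor\ge k-1$ and $r=(d-q)n$. The polynomial $(z)_k$ is convex on $[k-1,\infty)$, and strictly convex there if $k\ge2$. Hence
\[\emb(T,D)\ge(n-r)(q)_k+r(q+1)_k\ge n(d)_k.\]
If $T$ is not a star, then $k\ge3$, so equality forces $d$ to be an integer, and Lemma~\ref{lem:equality} applies. Conversely, a complete digraph of order $d+1$ admits exactly $(d+1)(d)_k$ embeddings of $T$.
\end{proof}

\subsection{Sketch of the proof of Theorem~\ref{thm:general} and Proposition~\ref{prop:classes}}

Fix an arc $e$ of $T$. A {\it flag} consists of an arc of $D$ and a set $L$ of further vertices. The value of a flag is the number of embeddings that send $e$ to this arc and the rest of $T$ into $L$, divided by $(k-1)!$. We weight the flags using random orderings, so that their total weight is $a(D)$.

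Suppose that $T$ is antidirected. In this language, the known proofs show that the flags of value zero have weight at most $(k-1)n$. We show that, for every integer $j\ge0$, any collection of flags of weight $jn$ has weighted total value at least $n\binom jk$. The collection of all flags then gives the count.

For the induction, we write the value function as a sum or integral of {\it layers}, which are functions with values in $[0,1]$, and bound how far each layer falls short of the constant function $1$. If neither end of $e$ is a leaf, then $T$ is the union of two smaller trees that share only $e$, and there is one layer for each pair of thresholds for their values. If $e$ contains a leaf, we delete the leaf and distinguish a neighbouring arc instead. This may require passing between the in- and out-neighbourhoods of a vertex of $D$. That happens once for each mixed vertex of $T$, and costs $\iota(D)$ each time.

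\subsection{Sketch of the proof of Lemma~\ref{lem:equality}}

If equality holds for $T$, then our bound for $T$ minus a leaf is tight on an explicit collection of flags. Every flag outside this collection must therefore have a large value. Applying this to flags formed by a vertex and its neighbourhood, we find that all out-neighbourhoods, or all in-neighbourhoods, induce complete digraphs of order $d$. The structure of $D$ follows quickly.

\section{Notation}\label{sec:notation}

Digraphs are finite and have no loops or parallel arcs, but they may have two opposite arcs between a pair of vertices. A digraph is {\it complete} if it has both arcs between every pair. We write $xy$ for the arc from $x$ to $y$. For a {\it sign} $\star\in\{+,-\}$, the set $N^\star(x)$ is the corresponding out- or in-neighbourhood of $x$, and $\deg^\star(x)$ is its size. The {\it degree} of $x$ is $\deg(x):=\deg^+(x)+\deg^-(x)$. An {\it embedding} of $T$ in $D$ is an injection $V(T)\to V(D)$ that sends arcs to arcs.

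We set $[z]_+:=\max\{z,0\}$, and write $\one[\,\cdot\,]$ for indicator functions. The out-degrees and the in-degrees of a digraph have the same sum, and therefore
\begin{equation}\label{eq:iota}
\iota(D)=\sum_x[\deg^+(x)-\deg^-(x)]_+=\sum_x[\deg^-(x)-\deg^+(x)]_+.
\end{equation}

Let $W$ be a finite set. We abbreviate $W\setminus\{w\}$ to $W-w$. Given an ordering $\sigma$ of $W$ and $w\in W$, let $\sigma_{<w}$ be the set of elements that precede $w$, and let $\sigma_{\le w}:=\sigma_{<w}\cup\{w\}$. The symbol $\E_W$ denotes expectation over a uniformly random ordering $\sigma$ of $W$. A real function $G$ on the subsets of $W$ is {\it increasing} if $G(L)\le G(L')$ whenever $L\subseteq L'$.

Theorem~\ref{thm:general} and Proposition~\ref{prop:classes} are trivial for hosts without arcs. So from now on, $D$ is a fixed digraph with vertex set $V$, with $n$ vertices and with $m\ge1$ arcs.

\section{Flags and profiles}\label{sec:profiles}

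In this section, we state our induction hypothesis, Lemma~\ref{lem:key}, and reduce it to Lemmas~\ref{lem:inner} and~\ref{lem:leaf}.

\subsection{Weighting the embeddings}

\begin{definition}[Flag]
A {\it flag} is a pair $(xy,L)$, where $xy$ is an arc of $D$ and $L\subseteq V\setminus\{x,y\}$. Its {\it weight} is $|L|!\,(n-2-|L|)!/(n-1)!$. For a real function $h$ on the flags, $\tot h$ denotes the weighted sum of its values.
\end{definition}

The weight of $(xy,L)$ is the probability that $\sigma_{<y}=L$ in a random ordering of $V-x$. It is also the probability that $\sigma_{<x}=L$ in a random ordering of $V-y$. Write $h^+(x,y,L):=h(xy,L)$ and $h^-(x,y,L):=h(yx,L)$. Grouping the arcs by their tails or by their heads, we obtain
\begin{equation}\label{eq:twoends}
\tot h=\sum_{x\in V}\ \sum_{y\in N^\star(x)}\E_{V-x}\,h^\star(x,y,\sigma_{<y})\qquad\text{for each sign }\star.
\end{equation}
In particular, $\tot1=m$.

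\begin{definition}[Profile]
Let $f$ be a non-negative function on the flags. For $t\ge0$, let $g_f(t):=\tot{\one[f\le t]}$. The {\it profile} of $f$ is the function
\[\Phi_f(s):=\int_0^\infty[s-g_f(t)]_+\,dt,\qquad s\le m.\]
\end{definition}

The integral is finite because $g_f(t)=m$ for large $t$. Since $m-g_f(t)=\tot{\one[f>t]}$, we have $\Phi_f(m)=\tot f$.

A {\it layer} is a function from the flags to $[0,1]$. In our applications of the next lemma, $\Omega$ is $[0,\infty)^2$ or $[0,\infty)\times\{1,2,\dots\}$ with its usual measure, and all integrands are step functions.

\begin{lemma}\label{lem:layers}
Let $f$ be a non-negative function on the flags.
\begin{enumerate}[label=(\alph*)]
\item\label{lay:a} Every layer $\chi$ satisfies $\tot{\chi f}\ge\Phi_f(\tot\chi)$.
\item\label{lay:b} If $f=\int_\Omega h_\omega\,d\omega$, where each $h_\omega$ is a layer, then for all $s\le m$,
\[\Phi_f(s)\ge\int_\Omega\big[s-\tot{1-h_\omega}\big]_+\,d\omega.\]
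\end{enumerate}
\end{lemma}

\begin{proof}
Any two layers $\chi$ and $h$ satisfy $\chi h\ge0$ and $\chi h\ge\chi-(1-h)$, so
\begin{equation}\label{eq:twolayers}
\tot{\chi h}\ge\big[\tot\chi-\tot{1-h}\big]_+.
\end{equation}
Taking $h=\one[f>t]$ and integrating over $t\ge0$ gives~\ref{lay:a}.

For~\ref{lay:b}, we may assume that $s\ge0$. List the flags in non-decreasing order of $f$. Choose a layer $\chi$ with $\tot\chi=s$ that equals $1$ before some flag of the list and $0$ after that flag. For each $t$, the flags with $f\le t$ form an initial part of the list, and so $\tot{\chi\,\one[f>t]}=[s-g_f(t)]_+$. Hence $\Phi_f(s)=\tot{\chi f}=\int_\Omega\tot{\chi h_\omega}\,d\omega$, and~\eqref{eq:twolayers} finishes the proof.
\end{proof}

Let $T$ be an oriented tree with $k$ arcs, and let $e$ be one of them. Define
\[f_{T,e}(xy,L):=\frac{\#\{\text{embeddings of $T$ sending $e$ to $xy$ and all other vertices into $L$}\}}{(k-1)!}.\]
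This is increasing in $L$. For $f=f_{T,e}$, we write $g_{T,e}$ and $\Phi_{T,e}$ in place of $g_f$ and $\Phi_f$. If an embedding sends $e$ to $xy$, then its other $k-1$ images all precede $y$ in a random ordering of $V-x$ with probability $1/k$. So~\eqref{eq:twoends} gives
\begin{equation}\label{eq:count}
\emb(T,D)=k!\,\tot{f_{T,e}}=k!\,\Phi_{T,e}(m).
\end{equation}

\subsection{A lower bound for the profile}

We associate with $T$ a list of {\it costs}. Each vertex $u$ of $T$ contributes $\deg(u)-1$ costs. They equal $|D^+|$ if $u$ is a source, $|D^-|$ if $u$ is a sink, and $n$ if $u$ is mixed. In total there are $2k-(k+1)=k-1$ costs $c_1,\dots,c_{k-1}$, each between $1$ and $n$. Set
\[R_T(s):=\sum_{i_1,\dots,i_{k-1}\ge1}\big[s-\mix(T)\iota(D)-i_1c_1-\dots-i_{k-1}c_{k-1}\big]_+,\]
where the indices are integers. For $k=1$, this means that $R_T(s)=[s]_+$.

\begin{lemma}\label{lem:key}
For every oriented tree $T$, every arc $e$ of $T$ and every $s\le m$, we have $\Phi_{T,e}(s)\ge R_T(s)$.
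\end{lemma}

We postpone the proof, and first deduce our lower bounds. For real $z$, let
\[b_k(z):=\sum_{i_1,\dots,i_{k-1}\ge1}[z-i_1-\dots-i_{k-1}]_+.\]
This function is continuous, non-decreasing, and linear between consecutive integers. It is strictly increasing on $[k-1,\infty)$. For an integer $q\ge0$, the number $b_k(q)$ counts the $k$-tuples of positive integers with sum at most $q$, so $b_k(q)=\binom qk$. As no cost exceeds $n$, Lemma~\ref{lem:key} implies that
\begin{equation}\label{eq:uniform}
\Phi_{T,e}(s)\ge n\,b_k\Big(\frac{s-\mix(T)\iota(D)}n\Big)\qquad\text{for all }s\le m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:count} and~\eqref{eq:uniform},
\[\emb(T,D)\ge k!\,n\,b_k\Big(q+\frac rn\Big)=k!\,(n-r)\binom qk+k!\,r\binom{q+1}k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
The degrees of the sources of $T$ sum to $k$, so the sources contribute $k-|T^+|=|T^-|-1$ costs, each equal to $|D^+|$. Likewise, the sinks contribute $|T^+|-1$ costs equal to $|D^-|$. Now use~\eqref{eq:count} and Lemma~\ref{lem:key}, and keep only the term of $R_T(m)$ in which all indices are $1$.
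\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

The induction step is supplied by the next two lemmas.

\begin{lemma}\label{lem:inner}
Let $e=uv$ be an arc of an oriented tree $T$ such that neither $u$ nor $v$ is a leaf. Let $T_1$ and $T_2$ be obtained by adding $e$ to the components of $T-e$ that contain $u$ and $v$, respectively. Then for all $s\le m$,
\[\Phi_{T,e}(s)\ge\int_0^\infty\Phi_{T_2,e}\big(s-g_{T_1,e}(t)\big)\,dt.\]
\end{lemma}

\begin{lemma}\label{lem:leaf}
Let $u$ be a vertex of an oriented tree $T$, with distinct neighbours $v\in N^\diamond(u)$ and $v'\in N^\star(u)$, where $\diamond$ and $\star$ are signs and $v$ is a leaf. Let $e$ and $e'$ be the arcs joining $u$ to $v$ and to $v'$, respectively, and let $T':=T-v$. Set $\eta:=0$ if $\diamond=\star$, and $\eta:=\iota(D)$ otherwise. Then for all $s\le m$,
\[\Phi_{T,e}(s)\ge\sum_{i\ge1}\Phi_{T',e'}\big(s-\eta-i|D^\star|\big).\]
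\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on the number $k$ of arcs of $T$. If $k=1$, then $f_{T,e}=1$ and $\Phi_{T,e}(s)=[s]_+$. So let $k\ge2$.

First suppose that $e$ contains no leaf, and take $T_1$ and $T_2$ as in Lemma~\ref{lem:inner}. Both have fewer than $k$ arcs. Each non-leaf of $T$ is a non-leaf of exactly one of them, and has the same incident arcs there as in $T$. Hence $\mix(T)=\mix(T_1)+\mix(T_2)$, and the costs of $T$ are those of $T_1$ together with those of $T_2$. Write the defining sums as $R_{T_1}(s)=\sum_\alpha[s-\alpha]_+$ and $R_{T_2}(s)=\sum_\beta[s-\beta]_+$, where $\alpha$ and $\beta$ run through multisets of non-negative numbers. Lemma~\ref{lem:inner} and two applications of the induction hypothesis give
\begin{align*}
\Phi_{T,e}(s)&\ge\sum_\beta\int_0^\infty[s-\beta-g_{T_1,e}(t)]_+\,dt=\sum_\beta\Phi_{T_1,e}(s-\beta)\\
&\ge\sum_{\alpha,\beta}[s-\alpha-\beta]_+=R_T(s).
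\end{align*}

Now suppose that $e$ joins a leaf $v$ to a vertex $u$. Choose $v'$ as in Lemma~\ref{lem:leaf}, with $\star=\diamond$ if possible. By that lemma and the induction hypothesis,
\begin{equation}\label{eq:leafstep}
\Phi_{T,e}(s)\ge\sum_{i\ge1}R_{T'}\big(s-\eta-i|D^\star|\big).
\end{equation}
If $\star=\diamond$, then $u$ has the same type (source, sink or mixed) in $T$ and in $T'$. The costs of $T$ are then those of $T'$ and one more, which is $|D^\star|$ or $n$. If $\star\ne\diamond$, then by the choice of $v'$, the vertex $u$ is mixed in $T$ but not in $T'$. The costs of $T$ then arise from those of $T'$ by raising some of them to $n$ and appending a cost $n$. In both cases, $\mix(T)\iota(D)=\mix(T')\iota(D)+\eta$. Since raising a cost cannot increase any summand, the right-hand side of~\eqref{eq:leafstep} is at least $R_T(s)$.
\end{proof}

\section{Counting when $e$ contains no leaf}\label{sec:inner}

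This section contains the first of the two recursive steps.

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
For $j\in\{1,2\}$, let $k_j\ge2$ be the number of arcs of $T_j$, and write $f_j:=f_{T_j,e}$ and $g_j:=g_{T_j,e}$. The tree $T$ has $k=k_1+k_2-1$ arcs.

For $x\in V$ and $L\subseteq V-x$, let $F_x(L)$ be the number of embeddings of $T_1-v$ that send $u$ to $x$ and all other vertices into $L$, divided by $(k_1-1)!$. Then $F_x$ is increasing and $F_x(\emptyset)=0$. As $v$ is a leaf of $T_1$,
\begin{equation}\label{eq:Fx}
f_1(xy,L)=F_x(L)\qquad\text{for every flag }(xy,L).
\end{equation}

Let $t_1,t_2\ge0$. Given $x\in V$ and an ordering $\sigma$ of $V-x$, let $P$ be the shortest initial segment of $\sigma$ with $F_x(P)>t_1$. If there is none, let $P:=V-x$. We call a vertex $y\in N^+(x)$ {\it good} for $\sigma$ if
\[y\notin P\qquad\text{and}\qquad f_2(xy,\sigma_{<y}\setminus P)>t_2.\]
Define a layer by
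\[h_{t_1,t_2}(xy,L):=\PP\big(y\text{ is good for }\sigma\ \big|\ \sigma_{<y}=L\big),\]
where $\sigma$ is a uniformly random ordering of $V-x$.

\begin{claim}\label{cl:decompose}
$f_{T,e}=\int_0^\infty\!\int_0^\infty h_{t_1,t_2}\,dt_2\,dt_1$.
\end{claim}

\begin{claimproof}
Fix a flag $(xy,L)$ and condition on $\sigma_{<y}=L$. The ordering induced on $L$ is uniformly random. Let $L_j$ consist of its first $j$ vertices. We have $y\notin P$ exactly when $P=L_j$ for some $1\le j\le|L|$, and $P=L_j$ holds exactly when $F_x(L_{j-1})\le t_1<F_x(L_j)$. So the set of pairs $(t_1,t_2)$ for which $y$ is good has area
\begin{equation}\label{eq:area}
\sum_{j=1}^{|L|}\big(F_x(L_j)-F_x(L_{j-1})\big)\,f_2(xy,L\setminus L_j).
\end{equation}

Consider pairs $(\varphi_1,\varphi_2)$ of embeddings of $T_1$ and $T_2$ that send $e$ to $xy$ and the remaining vertices onto subsets $S_1$ and $S_2$ of $L$, respectively. Multiplied by $(k_1-1)!\,(k_2-1)!$, the sum~\eqref{eq:area} counts the pairs in which all of $S_1$ precedes all of $S_2$. Here $j$ is the position of the last vertex of~$S_1$.

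A pair can be counted only if $S_1\cap S_2=\emptyset$, that is, only if $\varphi_1$ and $\varphi_2$ together form an embedding of $T$. In that case, it is counted with probability $(k_1-1)!\,(k_2-1)!/(k-1)!$. So the expectation of~\eqref{eq:area} is $f_{T,e}(xy,L)$.
\end{claimproof}

\begin{claim}\label{cl:defect}
$\tot{1-h_{t_1,t_2}}\le g_1(t_1)+g_2(t_2)$.
\end{claim}

\begin{claimproof}
Consider all triples $(x,\sigma,y)$ in which $xy$ is an arc of $D$ and $\sigma$ is an ordering of $V-x$. By~\eqref{eq:twoends}, the number of triples in which $y$ is not good is $(n-1)!\,\tot{1-h_{t_1,t_2}}$.

We have $y\in P$ if and only if $F_x(\sigma_{<y})\le t_1$. By~\eqref{eq:twoends} and~\eqref{eq:Fx}, this happens for exactly $(n-1)!\,g_1(t_1)$ triples.

For a triple with $y\notin P$, write $\sigma$ as a concatenation $\pi_1\pi_2\,y\,\pi_3$, where $\pi_1$ lists the vertices of $P$, and set $\sigma':=\pi_2\,y\,\pi_1\pi_3$. The map $(x,\sigma,y)\mapsto(x,\sigma',y)$ is injective. Indeed, the image determines $\pi_2$ and $\pi_1\pi_3$, and $\pi_1$ is the shortest initial segment of $\pi_1\pi_3$ on which $F_x$ exceeds $t_1$. Moreover, $\sigma'_{<y}=\sigma_{<y}\setminus P$. So if $y$ is not good for $\sigma$, then $f_2(xy,\sigma'_{<y})\le t_2$. Exactly $(n-1)!\,g_2(t_2)$ triples $(x,\sigma',y)$ satisfy this inequality, and the claim follows.
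\end{claimproof}

By the two claims and Lemma~\ref{lem:layers}\ref{lay:b},
\[\Phi_{T,e}(s)\ge\int_0^\infty\!\!\int_0^\infty[s-g_1(t_1)-g_2(t_2)]_+\,dt_2\,dt_1=\int_0^\infty\Phi_{T_2,e}\big(s-g_1(t_1)\big)\,dt_1.\qedhere\]
\end{proof}

\section{Counting when $e$ contains a leaf}\label{sec:leaf}

We now turn to Lemma~\ref{lem:leaf}. For each integer $i\ge1$, define $\psi_i(z):=\min\{1,[z-i+1]_+\}$. These functions take values in $[0,1]$, and $\sum_{i\ge1}\psi_i(z)=z$ for all $z\ge0$. The layers in this section are controlled by the following statement about set functions.

\begin{lemma}\label{lem:setfunction}
Let $Y$ and $Z$ be subsets of a finite set $W$. Let $G$ be an increasing function on the subsets of $W$ such that $G(\emptyset)=0$ and
\begin{equation}\label{eq:drift}
\sum_{w\in L}\big(G(L)-G(L-w)\big)\le|L\cap Z|\qquad\text{for all }L\subseteq W.
\end{equation}
Then for every integer $i\ge1$,
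\[\sum_{y\in Y}\E_W\big[1-\psi_i(G(\sigma_{<y}))\big]\le|Z|-G(W)+i+\big[|Y|-|Z|\big]_+.\]
\end{lemma}

We apply this lemma in Subsection~\ref{sub:leaf} and prove it in Subsection~\ref{sub:setfunction}.

\subsection{Proof of Lemma~\ref{lem:leaf}}\label{sub:leaf}

Let $k\ge2$ be the number of arcs of $T$, and write $f:=f_{T',e'}$ and $g:=g_{T',e'}$. For $x\in V$, $t\ge0$ and $L\subseteq V-x$, set
\[G_{x,t}(L):=\E_L\,\big|\{z\in L\cap N^\star(x):f^\star(x,z,\sigma_{<z})>t\}\big|.\]
Note that here only the set $L$ is ordered. Integrating over $t$, we get
\[\int_0^\infty G_{x,t}(L)\,dt=\sum_{z\in L\cap N^\star(x)}\E_L\,f^\star(x,z,\sigma_{<z}).\]
Consider an embedding of $T'$ that sends $u$ to $x$ and the other $k-1$ vertices into $L$. The image of $v'$ is the last of these $k-1$ images with probability $1/(k-1)$. So the embedding contributes $\frac1{k-1}\cdot\frac1{(k-2)!}=\frac1{(k-1)!}$ to the right-hand side. Given $y\in N^\diamond(x)\setminus L$, these embeddings are precisely the restrictions to $T'$ of the embeddings counted by $f_{T,e}^\diamond(x,y,L)$. Therefore
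\[\int_0^\infty G_{x,t}(L)\,dt=f_{T,e}^\diamond(x,y,L).\]
Define layers $h_{t,i}$ by $h_{t,i}^\diamond(x,y,L):=\psi_i(G_{x,t}(L))$. We have shown that
\begin{equation}\label{eq:leaflayers}
f_{T,e}=\sum_{i\ge1}\int_0^\infty h_{t,i}\,dt.
\end{equation}

Next, we check that Lemma~\ref{lem:setfunction} applies to
\[W=V-x,\qquad Y=N^\diamond(x),\qquad Z=N^\star(x),\qquad G=G_{x,t}.\]
Clearly, $G(\emptyset)=0$. If $L\subseteq L'$, then a uniformly random ordering of $L'$ induces one of $L$. As $f$ is increasing in its set argument, each $z$ counted in the induced ordering is also counted in the ordering of $L'$. So $G$ is increasing. Finally, for $L\neq\emptyset$, conditioning on the last vertex $w$ of the ordering gives
\[G(L)\le\frac1{|L|}\sum_{w\in L}\big(G(L-w)+\one[w\in Z]\big),\]
which is~\eqref{eq:drift}. Hence for every $x\in V$,
\[\sum_{y\in N^\diamond(x)}\E_{V-x}\big[1-h_{t,i}^\diamond(x,y,\sigma_{<y})\big]\le\deg^\star(x)-G_{x,t}(V-x)+i+[\deg^\diamond(x)-\deg^\star(x)]_+.\]
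If $\deg^\star(x)=0$, then $G_{x,t}=0$, and this inequality holds even without the term $i$.

We now sum over $x$. By~\eqref{eq:twoends}, the terms $\deg^\star(x)-G_{x,t}(V-x)$ add up to $g(t)$. By~\eqref{eq:iota}, the terms $[\deg^\diamond(x)-\deg^\star(x)]_+$ add up to $\eta$. Thus
\[\tot{1-h_{t,i}}\le g(t)+i|D^\star|+\eta.\]
Together with~\eqref{eq:leaflayers} and Lemma~\ref{lem:layers}\ref{lay:b}, this yields
\[\Phi_{T,e}(s)\ge\sum_{i\ge1}\int_0^\infty\big[s-\eta-i|D^\star|-g(t)\big]_+\,dt=\sum_{i\ge1}\Phi_{T',e'}\big(s-\eta-i|D^\star|\big),\]
as required. \qed

\subsection{Proof of Lemma~\ref{lem:setfunction}}\label{sub:setfunction}

For $L\subseteq W$, write $\psi(L):=\psi_i(G(L))$ and $\ell(L):=\one[G(L)\ge i]$. For $w\in W$, define the non-negative numbers
\[\alpha(w):=\E_W\,\psi(\sigma_{<w}),\qquad\beta(w):=\E_W\,\ell(\sigma_{\le w}),\qquad\gamma(w):=\E_W\big[(1-\psi(\sigma_{<w}))\,\ell(\sigma_{\le w})\big].\]
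After rearranging, the assertion of the lemma becomes
\begin{equation}\label{eq:goal}
G(W)-i\le\sum_{y\in Y}\alpha(y)+\big[|Z|-|Y|\big]_+.
\end{equation}
The right-hand side is non-negative, so we may assume that $G(W)\ge i$.

\begin{claim}\label{cl:telescope}
$G(W)-i\le\sum_{z\in Z}\beta(z)-\sum_{w\in W}\gamma(w)$.
\end{claim}

\begin{claimproof}
Each ordering $\sigma$ of $W$ has a unique element $p$ with $G(\sigma_{<p})<i\le G(\sigma_{\le p})$. Telescoping from $p$ onwards gives
\begin{equation}\label{eq:telescope}
G(W)=G(\sigma_{<p})+\sum_{w\in W}\ell(\sigma_{\le w})\big(G(\sigma_{\le w})-G(\sigma_{<w})\big).
\end{equation}
As $G(\sigma_{<p})<i$, we have $G(\sigma_{<p})\le i-(1-\psi(\sigma_{<p}))$. The product $(1-\psi(\sigma_{<w}))\,\ell(\sigma_{\le w})$ equals $1-\psi(\sigma_{<p})$ for $w=p$, and vanishes for all other $w$. Hence $\E_W\,G(\sigma_{<p})\le i-\sum_{w\in W}\gamma(w)$.

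For a fixed set $L$, the probability $\PP(\sigma_{\le w}=L)$ is the same for all $w\in L$. So by~\eqref{eq:drift}, the expectation of the sum in~\eqref{eq:telescope} is
\begin{align*}
\sum_{L\subseteq W}\ell(L)\sum_{w\in L}\PP(\sigma_{\le w}=L)\big(G(L)-G(L-w)\big)
&\le\sum_{L\subseteq W}\ell(L)\sum_{z\in L\cap Z}\PP(\sigma_{\le z}=L)\\
&=\sum_{z\in Z}\beta(z).
\end{align*}
Taking expectations in~\eqref{eq:telescope} proves the claim.
\end{claimproof}

\begin{claim}\label{cl:swap}
For all $z\in W$, we have $\beta(z)\le\alpha(z)+\gamma(z)$. For all distinct $y,z\in W$, we have $\beta(z)\le\alpha(y)+\gamma(y)+\gamma(z)$.
\end{claim}

\begin{claimproof}
By the definitions,
\[\beta(z)-\gamma(z)=\E_W\big[\psi(\sigma_{<z})\,\ell(\sigma_{\le z})\big]\qquad\text{and}\qquad\alpha(y)+\gamma(y)=\E_W\max\{\psi(\sigma_{<y}),\ell(\sigma_{\le y})\}.\]
The first identity gives the first assertion. For the second, let $\sigma'$ arise from $\sigma$ by transposing $y$ and $z$. If $y$ precedes $z$ in $\sigma$, then $\sigma'_{<z}=\sigma_{<y}$. Otherwise, $\sigma'_{\le z}=\sigma_{\le y}$. In both cases,
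\[\psi(\sigma'_{<z})\,\ell(\sigma'_{\le z})\le\max\{\psi(\sigma_{<y}),\ell(\sigma_{\le y})\}.\]
Since $\sigma'$ is also uniformly random, the assertion follows by taking expectations.
\end{claimproof}

Match as many elements of $Z\setminus Y$ as possible with distinct elements of $Y\setminus Z$. This leaves $[|Z|-|Y|]_+$ elements $z\in Z\setminus Y$ unmatched, and for these we use $\beta(z)\le1$. Apply the first part of Claim~\ref{cl:swap} to each $z\in Y\cap Z$, and the second part to each matched pair. No term $\alpha(y)$ or $\gamma(w)$ is used twice, so
\[\sum_{z\in Z}\beta(z)\le\sum_{y\in Y}\alpha(y)+\sum_{w\in W}\gamma(w)+\big[|Z|-|Y|\big]_+.\]
With Claim~\ref{cl:telescope}, this gives~\eqref{eq:goal}. \qed

\section{The extremal digraphs}\label{sec:equality}

It remains to determine when the bound is attained.

\begin{proof}[Proof of Lemma~\ref{lem:equality}]
As $T$ is not a star, we have $k\ge3$ and $d\ge2$. Choose a leaf $v$ of $T$, and take $u$, $v'$, $e'$, $T'$, $\diamond$ and $\star$ as in Lemma~\ref{lem:leaf}. Reversing all arcs of $T$ and $D$ if necessary, we may assume that $\star=+$. If $T$ is antidirected, then also $\diamond=+$. So under either hypothesis,
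\[\deg^\diamond(x)=\deg^+(x)\qquad\text{for all }x\in V.\]
Write $f:=f_{T',e'}$. Since $\mix(T')\iota(D)=0$, Lemma~\ref{lem:layers}\ref{lay:a} and~\eqref{eq:uniform} show that
\begin{equation}\label{eq:anylayer}
\tot{\chi f}\ge n\,b_{k-1}\big(\tot\chi/n\big)\qquad\text{for every layer }\chi.
\end{equation}
For each integer $i\ge1$, define a layer by
\[\chi_i(xz,L):=\one\big[\,|N^\diamond(x)\setminus(L\cup\{z\})|\ge i\,\big].\]

\begin{claim}\label{cl:tight}
We have $\tot{\chi_1}=(d-1)n$ and $\tot{\chi_1f}=n\binom{d-1}{k-1}$. Moreover, $N^\diamond(x)=N^+(x)\ne\emptyset$ for all $x\in V$.
\end{claim}

\begin{claimproof}
For an ordering $\sigma$ of $V-x$ and a vertex $z\in N^+(x)$, the sum $\sum_i\chi_i(xz,\sigma_{<z})$ is the number of vertices of $N^\diamond(x)$ that follow $z$. Expand $\sum_i\tot{\chi_if}$ using~\eqref{eq:twoends}. An embedding of $T$ that sends $u$ to $x$ contributes $1/(k-2)!$ whenever the images of $v'$ and $v$, in this order, are the last two of its $k$ other images. This has probability $1/(k(k-1))$, and therefore
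\[\sum_{i\ge1}\tot{\chi_if}=\frac{\emb(T,D)}{k!}=n\binom dk.\]

The number of vertices of $N^\diamond(x)$ that follow $z$ is uniformly distributed on $\{0,\dots,\deg^+(x)-1\}$ if $z\in N^\diamond(x)$, and on $\{0,\dots,\deg^+(x)\}$ otherwise. So in~\eqref{eq:twoends}, each $x$ contributes at most $i$ to $\tot{1-\chi_i}$, and hence $\tot{\chi_i}\ge(d-i)n$. For $i=1$, equality requires that $N^\diamond(x)=N^+(x)\ne\emptyset$ for all $x$. By~\eqref{eq:anylayer},
\[n\binom dk=\sum_{i\ge1}\tot{\chi_if}\ge n\sum_{i\ge1}b_{k-1}\big(\tot{\chi_i}/n\big)\ge n\sum_{i\ge1}b_{k-1}(d-i)=n\,b_k(d)=n\binom dk.\]
Thus equality holds term by term. As $b_{k-1}$ is strictly increasing on $[k-2,\infty)$ and $d-1\ge k-2$, the terms with $i=1$ give the claim.
\end{claimproof}

\begin{claim}\label{cl:nbhd}
For every $x\in V$, the set $N^+(x)$ induces a complete digraph of order $d$.
\end{claim}

\begin{claimproof}
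Let $z\in N^+(x)$ and $L:=N^+(x)-z$, and let $\mu\in(0,1]$ be the weight of the flag $(xz,L)$. By Claim~\ref{cl:tight}, $\chi_1(xz,L)=0$. Change this one value of $\chi_1$ to $1$, and apply~\eqref{eq:anylayer} to the resulting layer. We obtain
\[n\binom{d-1}{k-1}+\mu f(xz,L)\ge n\,b_{k-1}\Big(d-1+\frac\mu n\Big)=n\binom{d-1}{k-1}+\mu\binom{d-1}{k-2}.\]
On the other hand, there are only $(|L|)_{k-2}$ injections from $V(T')\setminus\{u,v'\}$ to $L$. Hence
\begin{equation}\label{eq:squeeze}
\binom{d-1}{k-2}\le f(xz,L)\le\binom{\deg^+(x)-1}{k-2}.
\end{equation}
Since $d-1\ge k-2\ge1$, it follows that $\deg^+(x)\ge d$. This holds for every $x$, and $D$ has $dn$ arcs, so all out-degrees equal $d$.

Consequently,~\eqref{eq:squeeze} holds with equality for all $z\in N^+(x)$. So every injection that sends $u$ to $x$ and the other $k-1\le d$ vertices of $T'$ into $N^+(x)$ is an embedding. As $T$ is not a star, some arc of $T'$ avoids $u$. Its ends can be sent to any ordered pair of distinct vertices of $N^+(x)$, and the claim follows.
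\end{claimproof}

Call a complete subdigraph of $D$ of order $d+1$ a {\it block}. All out-degrees equal $d$, so no arc leaves a block, and distinct blocks are disjoint.

We show next that each out-neighbourhood $N^+(x)$ lies in a block. Take $y\in N^+(x)$. By Claim~\ref{cl:nbhd}, there is a vertex $y^*\notin N^+(x)$ with $N^+(y)=(N^+(x)-y)\cup\{y^*\}$. By the same claim applied to $y$, the vertex $y^*$ is joined in both directions to each $y'\in N^+(x)-y$. Such a vertex $y'$ exists because $d\ge2$. As $y,y^*\in N^+(y')$, these two vertices are also joined in both directions. So $N^+(x)\cup\{y^*\}$ induces a block.

Let $X$ be the set of vertices that lie in no block. If $X=\emptyset$, we are done, so suppose otherwise. The vertices of $X$ have in-degree $0$ and out-degree $d$. Hence $D$ is not Eulerian, and so $T$ is antidirected. Not being a star, $T$ has at least two sources, and all its degrees are at most $k-1\le d$.

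Exactly $(n-|X|)(d)_k$ embeddings of $T$ have their image inside a block. Now let $x\in X$, and take a source of $T$, of degree $j$, say. There are
\[(d)_j\,(d+1-j)_{k-j}\ge\max\{1,(d)_k\}\]
embeddings that send this source to $x$ and the rest of $T$ into the block containing $N^+(x)$. Using two different sources, we find more than $(d)_k$ embeddings whose image meets $X$ exactly in $x$. Summing over $x\in X$ gives $\emb(T,D)>n(d)_k$, contrary to our hypothesis.
\end{proof}

\end{document}
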